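\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\hil}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ip}[2]{{\langle{#1},{#2}\rangle}}

\numberwithin{equation}{section}

\title{A short proof of the resolvent stability estimates for elliptic operators on variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis, Burenkov and Lamberti estimated, in Schatten norms, the change in the resolvent of a second order elliptic operator under a bi-Lipschitz deformation of its domain. We give a short self-contained proof of their theorem, for the whole range of exponents, based on an energy inequality and the three lines theorem. The proof needs summability of the eigenfunctions and their gradients for the unperturbed operator only, whereas the original theorem assumes it for three operators. The estimates for eigenvalues and eigenfunctions follow under the same weaker hypothesis.
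\end{abstract}

\section{Introduction}

The subject of this paper is the dependence on the domain of the uniformly elliptic operator
\begin{equation}\label{op}
Lv=-\sum_{i,j=1}^N\frac{\partial}{\partial y_i}\Big(A_{ij}(y)\frac{\partial v}{\partial y_j}\Big),\qquad y\in\phi(\Omega),
\end{equation}
with bounded measurable coefficients and homogeneous boundary conditions. Here $\Omega\subset\R^N$ is fixed and $\phi$ is a bi-Lipschitz map. The distance between two such maps is measured by
\[
\delta_p(\phi,\tilde\phi)=\|\nabla\tilde\phi-\nabla\phi\|_{L^p(\Omega)}+\|A\circ\tilde\phi-A\circ\phi\|_{L^p(\Omega)} .
\]
The main theorem of Barbatis, Burenkov and Lamberti \cite[Section~4]{bbl} bounds a Schatten norm of the difference of the two resolvents, pulled back to $\Omega$, by a multiple of $\delta_p(\phi,\tilde\phi)$. Its point is that $p$ can be finite if the eigenfunctions and their gradients are summable to a power greater than two. This leads to estimates in terms of the measure of the symmetric difference of the domains.

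The proof in \cite{bbl} builds on Barbatis \cite{bar1,bar2}. It introduces a third elliptic operator, intermediate between the two given ones, and splits the resolvent difference into four terms. The principal term is transferred to operators on vector fields by Deift's commutation formula \cite{deift} and polar decompositions. A separate argument then keeps the eigenvalues of the perturbed and intermediate operators away from the spectral parameter. The same intermediate operator and commutation formula underlie the later estimates of Barbatis and Lamberti \cite{bl} for powers of the resolvent.

None of these steps is needed here. We subtract the weak formulations of the two problems and insert two test functions. The result is a bound for the resolvent difference which contains only the unperturbed resolvent (Lemma~\ref{comp}). One trace inequality (Lemma~\ref{trace}) and H\"older's inequality then give the theorem at the point $-1$, and a Neumann series gives it elsewhere. As a by-product, the hypotheses of \cite{bbl} on the eigenfunctions of the perturbed and intermediate operators are removed.

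The ingredients are known. The energy inequality in Lemma~\ref{comp} is a version of the monotonicity inequality of Kang, Seo and Sheen \cite{kss} and Ikehata \cite{ike} for the inverse conductivity problem; see also Harrach and Ullrich \cite{hu}. The first of our two test functions was used by Arrieta and Barbatis \cite{ab} to prove $H^1_0$ estimates for solutions on varying domains. Lemma~\ref{trace} is a case of the trace inequality of Lieb and Thirring \cite{lt}. We prove it in full by interpolating between the operator norm and the Hilbert--Schmidt norm, an idea which we retain from \cite{bar2,bbl} and \cite[Theorem~4.1]{simon}. A Schatten estimate with regularity assumptions on only one of the operators was obtained by Barbatis \cite{bar3}, through Deift's formula, when that operator has constant coefficients on $\R^N$. Our contribution is to show that the energy inequality yields the whole theorem of \cite{bbl}, with no loss in the exponents.

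Section~\ref{setting} fixes the notation and Section~\ref{perturb} contains the comparison lemma. The main theorem is proved in Section~\ref{resolv}, together with its consequence for eigenvalues. Sections~\ref{eigenf} and \ref{measure} are applications, to eigenfunctions and to rough deformations of a smooth domain.

\section{General setting}\label{setting}

We work in the framework of \cite{bbl}. Let $\Omega\subset\R^N$ be a connected open set of finite measure. Let $A$ be a measurable function on $\R^N$ whose values are real symmetric matrices with $\theta^{-1}I\le A\le\theta I$. For $\tau>0$, the class $\Phi_\tau(\Omega)$ consists of the continuous injective maps $\phi:\Omega\to\R^N$ whose weak gradients satisfy
\[
|\nabla\phi|\le\tau,\qquad |\det\nabla\phi|\ge\tau^{-1}\qquad\mbox{a.e. in }\Omega .
\]
Here $|\cdot|$ is the operator norm of a matrix. The boundary conditions are prescribed by a closed subspace $\cV$ of $W^{1,2}(\Omega)$ containing $W^{1,2}_0(\Omega)$: the operator (\ref{op}) is the self-adjoint operator in $L^2(\phi(\Omega))$ with form $\int_{\phi(\Omega)}A\nabla v\cdot\nabla\bar v\,dy$ and form domain $\{v: v\circ\phi\in\cV\}$. Put
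\[
g=|\det\nabla\phi|,\qquad a=(\nabla\phi)^{-1}(A\circ\phi)(\nabla\phi)^{-t},\qquad \hil=L^2(\Omega,g\,dx).
\]
The unitary map $v\mapsto v\circ\phi$ carries $L$ to the operator $H$ in $\hil$ with form $\int_\Omega(a\nabla u\cdot\nabla\bar u)\,g\,dx$, $u\in\cV$. The inner product and norm of $\hil$ and of its powers $\hil^k$ are written $\ip{\cdot}{\cdot}$ and $\|\cdot\|$.

A second map $\tilde\phi$, with the same $\cV$, gives $\tilde L,\tilde g,\tilde a,\tilde H$. The standing assumption, in which $\alpha>0$ is fixed, is
\[
{\rm (A)}:\ \left\{\begin{array}{l}
\phi,\tilde\phi\in\Phi_\tau(\Omega),\\[1mm]
\mbox{the embedding }\cV\subset L^2(\Omega)\mbox{ is compact},\\[1mm]
c^*:=\sum_{\Lambda_n\ne0}\Lambda_n^{-\alpha}<\infty ,
\end{array}\right.
\]
where $\Lambda_n$ are the eigenvalues of the form $\int_\Omega|\nabla u|^2dx$, $u\in\cV$, in $L^2(\Omega)$. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H$, let $(\psi_n)$ be a corresponding orthonormal basis of $\hil$, and let $\tilde\lambda_n$ be the eigenvalues of $\tilde H$. We write
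\[
\mu_n=(\lambda_n+1)^{-1},\qquad \tilde\mu_n=(\tilde\lambda_n+1)^{-1}.
\]

Unless otherwise stated, $c$ denotes positive constants depending only on $N,\tau,\theta,\alpha,c^*$. We have $c^{-1}\le g\le c$ and $c^{-1}I\le a\le cI$, so $\lambda_n\ge c^{-1}\Lambda_n$ by the Min-Max Principle. Since $\Omega$ is connected, an eigenfunction with eigenvalue zero is constant. Hence
\begin{equation}\label{sum}
\sum_{n=1}^\infty\mu_n^\alpha\le c .
\end{equation}

\begin{definition}
Let $2<q_0\le\infty$, $\gamma\ge0$, $C>0$. The operator $H$ has property {\rm (P)} with these parameters if
\[
\|\psi_n\|_{L^{q_0}(\Omega)}\le C\lambda_n^\gamma,\qquad
\|\nabla\psi_n\|_{L^{q_0}(\Omega)}\le C\lambda_n^{\gamma+\frac12}
\qquad\mbox{whenever }\lambda_n\neq0 .
\]
For $q_0=\infty$ the ratio $q_0/(q_0-2)$ is read as $1$.
\end{definition}

For a compact operator $E$ and $0<r\le\infty$, $\|E\|_{\cC^r}$ is the $\ell^r$ norm of the sequence of singular values $s_k(E)$. Recall that $\|E\|\le\|E\|_{\cC^r}=\|E^*\|_{\cC^r}$ and $\|B_1EB_2\|_{\cC^r}\le\|B_1\|\,\|E\|_{\cC^r}\|B_2\|$. The triangle inequality holds for $r\ge1$, and up to a factor depending on $r$ for $r<1$. See \cite{simon}.

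\section{Perturbation of $\phi$}\label{perturb}

Multiplication by $w=g^{1/2}\tilde g^{-1/2}$ is unitary from $\hil$ onto $L^2(\Omega,\tilde g\,dx)$. The operators to be compared are therefore
\[
R=(H+1)^{-1},\qquad \tilde R=(w^{-1}\tilde Hw+1)^{-1},
\]
both of which are compact and self-adjoint in $\hil$.

For $u\in\cV$ let $Du=(u,a^{1/2}\nabla u)\in\hil^{N+1}$. The sesquilinear forms of $H+1$ and $\tilde H+1$ are
\[
Q(u,v)=\ip{Du}{Dv},\qquad \tilde Q(u,v)=\ip{(I+M)Du}{Dv},
\]
where
\[
I+M=\frac{\tilde g}{g}\begin{pmatrix}1&0\\0&a^{-1/2}\tilde aa^{-1/2}\end{pmatrix}\ge c^{-1}I .
\]
Let
\[
\omega=|\nabla\tilde\phi-\nabla\phi|+|A\circ\tilde\phi-A\circ\phi|,
\]
so that $\omega\le c$ and $\|\omega\|_{L^p(\Omega)}\le\delta_p(\phi,\tilde\phi)$. The quantities $g$ and $a$ are smooth functions of the pair $(\nabla\phi,A\circ\phi)$, which stays in a fixed compact set of pairs of invertible matrices. Thus $|\tilde g-g|+|\tilde a-a|\le c\,\omega$, and so
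\begin{equation}\label{point}
|M|+|w-1|+|w^{-1}-1|\le c\,\omega\qquad\mbox{a.e. in }\Omega .
\end{equation}

Since $Q(\psi_n,v)=\mu_n^{-1}\ip{\psi_n}{v}$, the functions $z_n=\mu_n^{1/2}D\psi_n$ are orthonormal in $\hil^{N+1}$. The singular value expansions of $R$ and $DR$ are thus
\begin{equation}\label{svd}
R=\sum_n\mu_n\ip{\cdot}{\psi_n}\psi_n,\qquad DR=\sum_n\mu_n^{1/2}\ip{\cdot}{\psi_n}z_n .
\end{equation}

\begin{lemma}\label{comp}
{\bf (comparison lemma)} Assume {\rm (A)} and let $0<r<\infty$. Then, with $c$ depending also on $r$,
\[
\|\tilde R-R\|_{\cC^r}\le c\big(\|\omega^{1/2}DR\|_{\cC^{2r}}^2+\|\omega R\|_{\cC^r}\big).
\]
\end{lemma}

{\em Proof.} The operator $G=w\tilde Rw=(\tilde H+1)^{-1}w^2$ is compact and self-adjoint in $\hil$. Given $f\in\hil$, put $u=Rf$, $\tilde u=Gf$ and $e=u-\tilde u$. As $w^2\tilde g=g$, we have $Q(u,v)=\ip fv=\tilde Q(\tilde u,v)$ for all $v\in\cV$. Hence
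\[
\tilde Q(e,v)=\tilde Q(u,v)-Q(u,v)=\ip{MDu}{Dv},\qquad v\in\cV .
\]
The choice $v=e$ gives $\|De\|\le c\|MDu\|$. The choice $v=\tilde u=u-e$ gives
\[
\ip ef=\tilde Q(e,\tilde u)=\ip{MDu}{Du}-\ip{MDu}{De}.
\]
Since $|M|+|M|^2\le c\,\omega$, we obtain the energy inequality
\[
|\ip{(R-G)f}{f}|\le c\,\|\omega^{1/2}DRf\|^2,\qquad f\in\hil .
\]
By the Min-Max Principle, the $k$th largest positive eigenvalue of each of the operators $\pm(R-G)$ is at most $c\,s_k(\omega^{1/2}DR)^2$. Therefore $\|G-R\|_{\cC^r}\le c\|\omega^{1/2}DR\|^2_{\cC^{2r}}$. Finally,
\[
\tilde R-R=w^{-1}(G-R)w^{-1}+(w^{-1}-1)Rw^{-1}+R(w^{-1}-1),
\]
and by (\ref{point}) each of the last two terms has $\cC^r$ norm at most $c\|\omega R\|_{\cC^r}$. \hfill$\Box$

\section{Stability of the resolvent and the eigenvalues}\label{resolv}

By (\ref{svd}), both operators on the right-hand side in Lemma~\ref{comp} are of the kind treated in the next lemma.

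\begin{lemma}\label{trace}
Let $Z=\sum_n\nu_n\ip{\cdot}{\psi_n}y_n$, where $0<\nu_n\to0$ and $(y_n)$ is orthonormal in $\hil$ or in $\hil^{N+1}$. Let $0\le b\in L^\infty(\Omega)$ and $2\le t<\infty$. Then
\begin{equation}\label{LT}
\|bZ\|_{\cC^t}^t\le\sum_n\nu_n^t\int_\Omega b^t|y_n|^2g\,dx .
\end{equation}
\end{lemma}

{\em Proof.} The series for $Z$ converges in norm and singular values are norm continuous, so by Fatou's lemma we may suppose that the series is finite. Call the left and right sides of (\ref{LT}) $X$ and $Y$. Write $bZ=\sum_ks_k\ip{\cdot}{f_k}h_k$, a finite sum with $s_k>0$ and $(f_k)$, $(h_k)$ orthonormal. For $0\le{\rm Re}\,\zeta\le1$ define
\[
Z_\zeta=b^{t\zeta/2}\sum_n\nu_n^{t\zeta/2}\ip{\cdot}{\psi_n}y_n,\qquad
F(\zeta)=\sum_ks_k^{t(1-\zeta/2)}\ip{Z_\zeta f_k}{h_k},
\]
with $b^{t\zeta/2}=0$ where $b=0$. The function $F$ is bounded and continuous on the strip, holomorphic inside it, and $F(2/t)=X$. If ${\rm Re}\,\zeta=0$, then $\|Z_\zeta\|\le1$, so $|F(\zeta)|\le X$. If ${\rm Re}\,\zeta=1$, then $\|Z_\zeta\|_{\cC^2}^2=\sum_n\|Z_\zeta\psi_n\|^2=Y$, so $|F(\zeta)|\le(XY)^{1/2}$ by the Cauchy--Schwarz inequality. Hadamard's three lines theorem yields $X\le X^{1-2/t}(XY)^{1/t}$, whence $X\le Y$. \hfill$\Box$

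\begin{theorem}\label{main}
{\bf (stability of resolvents)} Assume {\rm (A)}. For $\xi\in\C\setminus\sigma(H)$ put $d={\rm dist}(\xi,\sigma(H))$ and $\kappa=1+|\xi+1|/d$.
\begin{itemize}
\item[(i)] There is $c_1>0$, depending only on $N,\tau,\theta,\alpha,c^*$, such that the condition $c_1|\xi+1|\kappa\,\delta_\infty(\phi,\tilde\phi)\le1$ implies $\xi\notin\sigma(\tilde H)$ and
\[
\|(w^{-1}\tilde Hw-\xi)^{-1}-(H-\xi)^{-1}\|_{\cC^\alpha}\le c_1\kappa^2\,\delta_\infty(\phi,\tilde\phi).
\]
\item[(ii)] Suppose also that $H$ has property {\rm (P)}, and let
\[
p\ge\frac{q_0}{q_0-2},\qquad r\ge\max\Big\{2,\ \alpha+\frac{2q_0\gamma}{p(q_0-2)}\Big\}.
\]
There is $c_2>0$, depending only on $N,\tau,\theta,\alpha,c^*,r,p,q_0,C,\gamma,|\Omega|$, such that the condition $c_2|\xi+1|\kappa\,\delta_{pr}(\phi,\tilde\phi)\le1$ implies $\xi\notin\sigma(\tilde H)$ and
\[
\|(w^{-1}\tilde Hw-\xi)^{-1}-(H-\xi)^{-1}\|_{\cC^r}\le c_2\kappa^2\,\delta_{pr}(\phi,\tilde\phi).
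\]
\end{itemize}
\end{theorem}

\begin{remark}
The statement in \cite{bbl} follows, with the constants $c_j\max\{\kappa^2,|\xi+1|\kappa\}$. There too the dependence on $\xi$ involves $d$, as the remark after the proof in \cite{bbl} specifies. Part (ii) is stated in \cite{bbl} under the further assumption that $\tilde H$ and an intermediate operator $T^*ST$ have property {\rm (P)}.
\end{remark}

{\em Proof of Theorem~\ref{main}.} In case (i) put $r=\alpha$ and $\delta=\delta_\infty(\phi,\tilde\phi)$. In case (ii) put $\delta=\delta_{pr}(\phi,\tilde\phi)$ and let $c$ depend on the same parameters as $c_2$. We may take $r<\infty$, because for $r=\infty$ part (ii) follows from part (i).

{\em Step 1.} We show that
\begin{equation}\label{basic}
\|\omega^{1/2}DR\|_{\cC^{2r}}^2+\|\omega R\|_{\cC^r}\le c\,\delta,\qquad\mbox{and hence}\qquad\|\tilde R-R\|_{\cC^r}\le c\,\delta
\end{equation}
by Lemma~\ref{comp}. In case (i) this is immediate, since $\|DR\|_{\cC^{2\alpha}}^2=\|R\|_{\cC^\alpha}\le c$ by (\ref{svd}) and (\ref{sum}).

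In case (ii) we apply Lemma~\ref{trace} to $DR$ with $b=\omega^{1/2}$, $t=2r$, and to $R$ with $b=\omega$, $t=r$. It bounds $\|\omega^{1/2}DR\|_{\cC^{2r}}^{2r}$ and $\|\omega R\|_{\cC^r}^r$ by
\begin{equation}\label{series}
\sum_n\mu_n^r\int_\Omega\omega^r|y_n|^2g\,dx ,
\end{equation}
with $y_n=z_n$ and $y_n=\psi_n$ respectively. For both choices (P) gives $\|y_n\|_{L^{q_0}(\Omega)}\le c\mu_n^{-\gamma}$. This is true also if $\lambda_n=0$, for then $|y_n|$ is a constant not exceeding $c|\Omega|^{-1/2}$. Let $\eta=q_0/[p(q_0-2)]\in[0,1]$. Since $\frac1p+\frac{2\eta}{q_0}+(1-\eta)=1$, H\"older's inequality gives
\[
\int_\Omega\omega^r|y_n|^2g\,dx\le c\,\|\omega\|_{L^{pr}(\Omega)}^r\|y_n\|_{L^{q_0}(\Omega)}^{2\eta}\|y_n\|_{L^2(\Omega)}^{2-2\eta}\le c\,\delta^r\mu_n^{-2\gamma\eta}.
\]
Now $r-2\gamma\eta\ge\alpha$ and $\mu_n\le1$, so (\ref{series}) is at most $c\,\delta^r$ by (\ref{sum}). This proves (\ref{basic}).

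{\em Step 2.} Let $z=\xi+1$. Then $(H-\xi)R=I-zR$, $(w^{-1}\tilde Hw-\xi)\tilde R=I-z\tilde R$, and
\[
\|(I-zR)^{-1}\|=\sup_n\frac{\lambda_n+1}{|\lambda_n-\xi|}\le\kappa .
\]
Take for $c_1$, or $c_2$, twice the last constant in (\ref{basic}). The smallness condition then gives $|z|\kappa\|\tilde R-R\|\le1/2$. By the Neumann series $I-z\tilde R$ has an inverse of norm at most $2\kappa$. Consequently $\xi\notin\sigma(\tilde H)$, and the difference of the resolvents at $\xi$ equals
\[
\tilde R(I-z\tilde R)^{-1}-R(I-zR)^{-1}=(I-z\tilde R)^{-1}(\tilde R-R)(I-zR)^{-1}.
\]
Its $\cC^r$ norm is at most $2\kappa^2\|\tilde R-R\|_{\cC^r}$, and (\ref{basic}) completes the proof. \hfill$\Box$

\begin{remark}
The finer dependence on small $\xi\neq0$ recorded in \cite{bbl} comes from the same proof. Let $\beta=\min\{1,|\xi|\}$ and use $H+\beta$, $\tilde H+\beta$ and $Du=(\beta^{1/2}u,a^{1/2}\nabla u)$. Lemma~\ref{comp} is unchanged. The non-zero $\lambda_n$ are at least $c^{-1}$, so only a zero eigenvalue affects the constants in Step 1, and (\ref{basic}) holds with $c\,\delta/\beta$. Step 2 with $z=\xi+\beta$ gives the bound $c(1+|\xi|^{-1})(1+|\xi|/d)^2\delta$, provided that $c(1+|\xi|)(1+|\xi|/d)\delta\le1$.
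\end{remark}

\begin{theorem}\label{eigenv}
{\bf (stability of eigenvalues)} Assume {\rm (A)}.
\begin{itemize}
\item[(i)] We have $\big(\sum_n|\tilde\mu_n-\mu_n|^\alpha\big)^{1/\alpha}\le c\,\delta_\infty(\phi,\tilde\phi)$.
\item[(ii)] If $H$ has property {\rm (P)} and $p,r,c_2$ are as in Theorem~\ref{main}\,(ii), then
\[
\Big(\sum_n|\tilde\mu_n-\mu_n|^r\Big)^{1/r}\le c_2\,\delta_{pr}(\phi,\tilde\phi).
\]
\end{itemize}
\end{theorem}

{\em Proof.} By (\ref{point}), each of the Rayleigh quotients of $H+1$ and $\tilde H+1$ is at most $1+c\,\delta_\infty(\phi,\tilde\phi)$ times the other. Hence $|\tilde\mu_n-\mu_n|\le c\,\delta_\infty(\phi,\tilde\phi)\mu_n$, and (i) follows from (\ref{sum}). For (ii), combine (\ref{basic}) with the classical inequality $\sum_n|s_n(E_1)-s_n(E_2)|^r\le\|E_1-E_2\|_{\cC^r}^r$, valid for compact $E_1,E_2$ and $r\ge1$ \cite[Chapter~1]{simon}. \hfill$\Box$

\section{Stability of eigenfunctions}\label{eigenf}

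Let $\lambda=\lambda_n=\dots=\lambda_{n+m-1}$ be an eigenvalue of $H$ of multiplicity $m$, with eigenprojector $P$, and let $J=\{n,\dots,n+m-1\}$. Let $\rho$ be the distance from $\mu=(\lambda+1)^{-1}$ to the other eigenvalues of $R$, and put $\varepsilon=\|\tilde R-R\|$. The following standard argument, of the type used by Davis and Kahan \cite{dk}, takes the place of the contour integrals and the selection lemma of \cite[Section~5]{bbl}. A similar residual estimate is used in \cite{bl}.

\begin{lemma}\label{rot}
Let $f_k$, $k\in J$, be orthonormal in $\hil$ with $\tilde Rf_k=\tilde\mu_kf_k$, and let $\tilde P$ be the orthogonal projector onto their span. Then $\|\tilde P-P\|\le8\varepsilon/\rho$, and the range of $P$ has an orthonormal basis $(u_k)_{k\in J}$ with $\|f_k-u_k\|\le4\varepsilon/\rho$.
\end{lemma}

{\em Proof.} Let $V:\C^m\to\hil$ be the isometry which takes the standard basis to $(f_k)$. The Min-Max Principle gives $|\tilde\mu_k-\mu_k|\le\varepsilon$ for all $k$. Hence $\|(R-\mu)V\|\le2\varepsilon$, and so $\|(I-P)V\|\le2\varepsilon/\rho$. Write $PV=UB$, where $B=(V^*PV)^{1/2}$ and $U$ is an isometry of $\C^m$ onto the range of $P$. Since $0\le I-B\le I-B^2=V^*(I-P)V$,
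\[
\|V-U\|\le\|(I-P)V\|+\|I-B\|\le4\varepsilon/\rho .
\]
Let $(u_k)$ be the image of the standard basis under $U$, and note that $\tilde P-P=VV^*-UU^*$. \hfill$\Box$

\medskip

If $\varepsilon<\rho/2$, then $\tilde\mu_k\ne\tilde\mu_l$ for $k\in J$, $l\notin J$. In that case $\tilde P$ is the full spectral projector of $w^{-1}\tilde Hw$ for the eigenvalues $\tilde\lambda_k$, $k\in J$.

\begin{theorem}
{\bf (stability of eigenfunctions)} Assume {\rm (A)}. Let $s=\infty$ or, if $H$ has property {\rm (P)}, let $s=[q_0/(q_0-2)]\max\{2,\alpha+2\gamma\}$. Then $\|\tilde P-P\|\le c\,\delta_s(\phi,\tilde\phi)$. Moreover, for any orthonormal eigenfunctions $\tilde v_k$ of $\tilde L$ with eigenvalues $\tilde\lambda_k$, $k\in J$, there are orthonormal eigenfunctions $v_k$ of $L$ with eigenvalue $\lambda$ such that
\begin{equation}\label{pull}
\|v_k\circ\phi-\tilde v_k\circ\tilde\phi\|_{L^2(\Omega)}\le c\,\delta_s(\phi,\tilde\phi)
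\end{equation}
and, after extension by zero,
\begin{multline}\label{push}
\|v_k-\tilde v_k\|_{L^2(\R^N)}\le c\big(\delta_s(\phi,\tilde\phi)+\|v_k\circ\phi-v_k\circ\tilde\phi\|_{L^2(\Omega)}\\
+\|\tilde v_k\circ\phi-\tilde v_k\circ\tilde\phi\|_{L^2(\Omega)}\big).
\end{multline}
Here $c$ depends also on $\lambda,\rho$ and, for finite $s$, on $q_0,C,\gamma,|\Omega|$.
\end{theorem}

{\em Proof.} By (\ref{basic}), with $p=q_0/(q_0-2)$ if $s$ is finite, $\varepsilon+\|\omega R\|\le c\,\delta_s(\phi,\tilde\phi)$. Apply Lemma~\ref{rot} to $f_k=w^{-1}(\tilde v_k\circ\tilde\phi)$. This gives the bound for the projectors. Define $v_k$ by $v_k\circ\phi=u_k$. Then
\[
\tilde v_k\circ\tilde\phi-v_k\circ\phi=w(f_k-u_k)+(\lambda+1)(w-1)Ru_k ,
\]
which together with (\ref{point}) proves (\ref{pull}). To get (\ref{push}), change variables by $\phi$ in the integral over $\phi(\Omega)$ and by $\tilde\phi$ in the integral over $\tilde\phi(\Omega)$, and use (\ref{pull}) and the triangle inequality. \hfill$\Box$

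\section{An estimate via Lebesgue measure}\label{measure}

We close with an example of what is gained by assuming (P) for $H$ alone. Only in this example do we quote results from \cite{bbl}. Let $N\ge2$, let $\Omega$ be a bounded domain of class $C^{1,1}$, let $A$ be Lipschitz continuous, and impose Dirichlet or Neumann conditions. Take $\phi=Id$ and $\tau\ge1$. Then $c^*<\infty$ for every $\alpha>N/2$, and elliptic regularity gives (P) for $H$ with $q_0=\infty$ and $\gamma=N/4$; see \cite[Sections~6 and 7]{bbl}.

Let $\tilde\phi\in\Phi_\tau(\Omega)$ be arbitrary and let $\cD=\{x\in\Omega:\tilde\phi(x)\ne x\}$. The bounded function $\omega$ vanishes almost everywhere outside $\cD$. For $N<r<\infty$, Theorem~\ref{eigenv}\,(ii) with $p=1$ and $\alpha=r-N/2$ therefore gives
\[
\bigg(\sum_{n=1}^\infty\Big|\frac1{\tilde\lambda_n+1}-\frac1{\lambda_n+1}\Big|^r\bigg)^{1/r}\le c\,|\cD|^{1/r},
\]
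with $c$ depending only on $\Omega,A,\tau,r$. For the uniformly Lipschitz deformations $\tilde\Omega$ of $\Omega$ considered in \cite[Section~7]{bbl}, the maps $\tilde\phi$ constructed there satisfy $|\cD|\le c\,|\Omega\vartriangle\tilde\Omega|$. The resulting bound $c\,|\Omega\vartriangle\tilde\Omega|^{1/r}$, which is proved in \cite{bbl} for $\tilde\Omega$ of class $C^{1,1}$, thus remains true when $\tilde\Omega$ is only Lipschitz.

\begin{thebibliography}{99}

\bibitem{ab} J.M.~Arrieta, G.~Barbatis, Stability estimates in $H^1_0$ for solutions of elliptic equations in varying domains, arXiv:1205.2027.

\bibitem{bar1} G.~Barbatis, Spectral stability under $L^p$-perturbation of the second-order coefficients, {\it J. Differential Equations}, {\bf 124}, 1996, pp.~302--323.

\bibitem{bar2} G.~Barbatis, Stability and regularity of higher order elliptic operators with measurable coefficients, {\it J. London Math. Soc.}, {\bf 58}, 1998, pp.~342--352.

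\bibitem{bar3} G.~Barbatis, Trace estimates and invariance of the essential spectrum, arXiv:math/0601435.

\bibitem{bbl} G.~Barbatis, V.I.~Burenkov, P.D.~Lamberti, Stability estimates for resolvents, eigenvalues and eigenfunctions of elliptic operators on variable domains, in {\it Around the Research of Vladimir Maz'ya II}, Springer, New York, 2010; arXiv:0810.3823.

\bibitem{bl} G.~Barbatis, P.D.~Lamberti, Spectral stability estimates for elliptic operators subject to domain transformations with non-uniformly bounded gradients, arXiv:1101.2545.

\bibitem{dk} C.~Davis, W.M.~Kahan, The rotation of eigenvectors by a perturbation. III, {\it SIAM J. Numer. Anal.}, {\bf 7}, 1970, pp.~1--46.

\bibitem{deift} P.~Deift, Applications of a commutation formula, {\it Duke Math. J.}, {\bf 45}, 1978, pp.~267--310.

\bibitem{hu} B.~Harrach, M.~Ullrich, Local uniqueness for an inverse boundary value problem with partial data, arXiv:1810.05834.

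\bibitem{ike} M.~Ikehata, Size estimation of inclusion, {\it J. Inverse Ill-Posed Probl.}, {\bf 6}, 1998, pp.~127--140.

\bibitem{kss} H.~Kang, J.K.~Seo, D.~Sheen, The inverse conductivity problem with one measurement: stability and estimation of size, {\it SIAM J. Math. Anal.}, {\bf 28}, 1997, pp.~1389--1405.

\bibitem{lt} E.H.~Lieb, W.E.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in {\it Studies in Mathematical Physics}, Princeton University Press, Princeton, 1976, pp.~269--303.

\bibitem{simon} B.~Simon, {\it Trace ideals and their applications}, Cambridge University Press, Cambridge, 1979.

\end{thebibliography}

\end{document}
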